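\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{{\rm RCD}}
\newcommand{\Ric}{{\rm Ric}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fr}{\hfill$\blacksquare$}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The angle between three points without an upper bound on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mondino proved that, on a limit of $n$-manifolds with Ricci curvature bounded below, his angle between three points agrees almost everywhere with Honda's angle between geodesics. Han and Mondino extended this to $\RCD^*(K,N)$ spaces with $N<\infty$. We remove the dimension bound. On a geodesic $\RCD(K,\infty)$ space, for fixed $p,q$ and almost every $x$, the two-variable Alexandrov angle between geodesics from $x$ to $p$ and $q$ exists and equals the angle computed from the distance functions, provided that small balls of radius $\rho$ around the three points have measure at least $\exp(-\rho^{-a})$ for some $a<1/3$. This covers infinite dimensional spaces. We also construct two compact limits of manifolds with positive Ricci curvature. The first shows that in this generality the slope in Mondino's definition has to be replaced, for instance by the descending slope. The second shows that, with no assumption on small balls, Honda's angle can fail to exist on a set of positive measure.
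\end{abstract}

\tableofcontents

\section{Introduction}
Let $p,x,q$ be points of a geodesic space $(X,\sfd)$. There are two natural ways to measure the angle at $x$.
\begin{itemize}
\item \underline{With geodesics}. If $\gamma,\eta$ are unit speed geodesics from $x$ to $p$ and $q$, Alexandrov's angle $\theta$ is given by
\begin{equation}\label{eq:alex}
\cos\theta=\lim_{\sigma,\sigma'\downarrow0}\frac{\sigma^2+\sigma'^2-\sfd^2(\gamma(\sigma),\eta(\sigma'))}{2\sigma\sigma'},
\end{equation}
when the limit exists. Honda's angle is defined by the same limit along $\sigma=\sigma'$.
\item \underline{With distance functions}. Put $r_p:=\sfd(p,\cdot)$. Mondino \cite{M} differentiates the squared slope of $r_q+\eps r_p$ at $\eps=0$. The two one-sided derivatives determine an interval $\angle_{pxq}\subset[0,\pi]$, the angle cone.
\end{itemize}

Suppose that $(X,\sfd,\mm)$ is a limit of $n$-manifolds with a lower Ricci bound, and fix $p,q$. Honda \cite{Ho} proved that his angle exists for $\mm$-a.e.\ $x$, and the main theorem of \cite{M} says that $\angle_{pxq}$ reduces to this angle for $\mm$-a.e.\ $x$. Han and Mondino \cite{HM} proved the same on $\RCD^*(K,N)$ spaces, $N<\infty$. Exceptional points occur, by an example of Colding and Naber \cite{CN}; see Honda and Zhang \cite{HZ} for angles at every point when the injectivity radius is positive. The arguments of \cite{Ho,M,HM} rest on doubling and on the compactness and splitting of blow-ups, so they need a finite $N$. The two definitions of angle do not mention the dimension, and we ask whether a lower Ricci bound alone makes them agree.

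Our approach replaces blow-ups with heat kernels. The flat case explains it.

\begin{example}[Translations are exponential tilts]{\rm
Let $h_{s,y}$ be the heat kernel measure of $\R^n$ at time $s$ with pole $y$, and let $f$ be linear. Then $h_{s,x+t\nabla f}$ is proportional to $e^{tf/2s}h_{s,x}$. To compare the points $x+t\nabla f$ and $x+t\nabla g$ one can therefore interpolate linearly between $f$ and $g$ in the exponent, without ever using the segment between the two points. The inequalities that control this interpolation are dimension free. The size of the space enters when one returns from $h_{s,y}$ to $y$.}\fr
\end{example}

We measure this size by the \emph{order} $\alpha(y)$ of a point: the infimum of the $a>0$ such that $\mm(B_\rho(y))\ge\exp(-\rho^{-a})$ for small $\rho$. It vanishes identically on $\RCD^*(K,N)$ spaces, and it is small on many infinite dimensional spaces (Example \ref{ex:order}). Our main result, Theorem \ref{thm:main}, holds on every geodesic $\RCD(K,\infty)$ space. If $b_0:=\max\{\alpha(p),\alpha(q)\}<1$, then at $\mm$-a.e.\ $x$ with $\alpha(x)<\frac23\frac{1-b_0}{1+b_0}$ the two-variable limit \eqref{eq:alex} exists for all $\gamma,\eta$, and
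\begin{equation}\label{eq:intro}
\cos\theta=\langle\nabla r_p,\nabla r_q\rangle(x)=\lim_{\eps\downarrow0}\frac{|D^\downarrow(r_q+\eps r_p)|^2(x)-|D^\downarrow r_q|^2(x)}{2\eps}.
\end{equation}
The last expression is Mondino's, with the descending slope in place of the slope. Moreover $\theta\in\angle_{pxq}$, and $\angle_{pxq}=\{\theta\}$ if porous sets are negligible. In particular the angle identities of \cite{M} and \cite{HM} are special cases.

The statement one would most like is the theorem of \cite{M} with the dimension bound simply deleted. In Section \ref{sec:ex} we disprove it in two ways, with compact limits of closed manifolds of positive Ricci curvature.
\begin{itemize}
\item Even if $\alpha\equiv0$, the angle cone can be a nondegenerate interval on a set of positive measure. So \eqref{eq:intro} is false for the ordinary slope (Theorem \ref{thm:cone}).
\item With no assumption on the order, Honda's angle can be undefined on a set of positive measure (Theorem \ref{thm:noangle}).
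\end{itemize}
We do not know whether the numerical bounds on the order are optimal.

\section{The heat flow and the order of a point}
\subsection{Preliminaries and notations}
Until Section \ref{sec:ex}, $(X,\sfd,\mm)$ is a geodesic $\RCD(K,\infty)$ space with full support; we may take $K\le0$. This includes the proper, fully supported measured Gromov--Hausdorff limits of complete manifolds of arbitrary dimensions with $\Ric\ge K$, see \cite{AGS2,GMS}. Geodesics are minimizing and have unit speed.

The slope, the ascending slope and the descending slope of $f$ at $x$, denoted $|Df|$, $|D^\uparrow f|$, $|D^\downarrow f|$, are the upper limits as $y\to x$ of the absolute value, the positive part and the negative part of $(f(y)-f(x))/\sfd(x,y)$. Let $c^+$ and $c^-$ be the right and left derivatives at $0$ of the convex function $\eps\mapsto\frac12|D(r_q+\eps r_p)|^2(x)$. The angle cone of \cite{M} is
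$$\angle_{pxq}:=[\arccos c^+,\arccos c^-].$$

We write $\nabla$, $\Delta$, $\Hess$ for the Sobolev operators of \cite{G}, $P_t$ for the heat semigroup, and $h_{t,y}$ for the heat flow of $\delta_y$, so that $P_tf(y)=\int f\,\d h_{t,y}$ at every point. The semigroup preserves mass. The relative entropy is $\Ent(\mu|\nu)$, and $\Ent\mu:=\Ent(\mu|\mm)$. The Hellinger distance is given by $H^2(\mu,\nu):=\int(\sqrt{\d\mu}-\sqrt{\d\nu})^2$; for probability measures $H^2(\mu,\nu)\le\Ent(\mu|\nu)$. Put $c_t:=e^{2|K|t}$. We use the following known facts.
\begin{enumerate}
\item[(H1)] \cite{AGS2,AGMR} The entropy is bounded below on $W_2$-bounded sets, and $W_2^2(h_{t,y},h_{t,z})\le c_t\sfd^2(y,z)$. For every probability measure $\nu$ with finite second moment and entropy, the $W_2$-continuous curve $h_t=h_{t,y}$ satisfies
$$\frac12\frac{\d}{\d t}W_2^2(h_t,\nu)+\frac K2W_2^2(h_t,\nu)\le\Ent\nu-\Ent h_t\quad\text{for a.e. }t.$$
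Also $W_2^2(h_t,h_{t'})\le(t'-t)(\Ent h_t-\Ent h_{t'})$ for $0<t<t'$.
\item[(H2)] \cite{AGS2,AGMR,S} For $f\in W^{1,2}$ we have $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ a.e. If $f$ is also Lipschitz, then $|DP_tf|^2\le c_tP_t|\nabla f|^2$ everywhere. Moreover $P_t$ maps bounded functions to Lipschitz functions.
\item[(H3)] Wang's Harnack inequalities \cite{W,AGS3,L}: for $r>1$ and $f\ge0$,
$$(P_tf(y))^r\le P_t(f^r)(z)\exp\Big(\frac{r\,c_t\,\sfd^2(y,z)}{4(r-1)t}\Big),\qquad \Ent(h_{t,y}|h_{t,z})\le\frac{c_t\,\sfd^2(y,z)}{4t}.$$
\item[(H4)] For Lipschitz $f$ we have $\log P_te^f\le P_tf+c_t\,t\Lip(f)^2$. (Differentiate $\sigma\mapsto P_\sigma e^{P_{t-\sigma}f}$, use (H2), and truncate.) Hence $f$ has variance at most $2c_tt\Lip(f)^2$ under $h_{t,y}$, and $h_{t,y}(f\ge P_tf(y)+\rho)\le e^{-\rho^2/4c_tt}$ if $\Lip(f)\le1$.
\end{enumerate}
Integrating the pointwise bound in (H2) along curves and letting $t\downarrow0$ gives, for Lipschitz $f\in W^{1,2}$,
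\begin{equation}\label{eq:SL}
\Lip(f|_{B_\rho(x)})\le\|\nabla f\|_{L^\infty(B_{2\rho}(x))}.
\end{equation}

We also need smoothing estimates with exponent close to $1$. They are known on manifolds (see \cite{CCT} for the Hessian), and we include a proof.

\begin{lemma}\label{lem:Lr}
Let $1<r\le2$, $0<t\le2$, $f\in L^1\cap L^\infty$ and $g\in W^{1,2}$. Then, with $C=C(r,K)$,
$$\sqrt t\,\|\nabla P_tf\|_r+t\|\Delta P_tf\|_r+t\|\Hess P_tf\|_r\le C\|f\|_r,\qquad\|P_tg-g\|_r\le C\sqrt t\,\|\nabla g\|_r.$$
\end{lemma}
\begin{proof}
We may assume $f\ge0$. Put $f_\sigma:=P_{t-\sigma}f$. The Cauchy--Schwarz and Jensen inequalities and (H2) give
$$P_t(f^r)-(P_tf)^r=r(r-1)\int_0^tP_\sigma\big(f_\sigma^{r-2}|\nabla f_\sigma|^2\big)\,\d\sigma\ge\frac tC\,(P_tf)^{r-2}|\nabla P_tf|^2$$
(first add a positive constant to $f$, then let it tend to zero). Thus $\sqrt t\,|\nabla P_tf|\le C(P_tf^r)^{1/r}$. This proves the gradient bound in $L^r$ and in the dual exponent. The bound for $P_tg-g$ follows by duality. The bound for $\Delta P_t$ is the analyticity of symmetric Markov semigroups on $L^r$ \cite{St}.

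The function $w:=P_tf$ is a test function. By \cite[Section 3.3]{G}, $|\nabla|\nabla w|^2|\le2|\nabla w||\Hess w|$ and
$$\int\varphi|\Hess w|^2\d\mm\le-\int\Big(\frac12\langle\nabla\varphi,\nabla|\nabla w|^2\rangle+\varphi\langle\nabla w,\nabla\Delta w\rangle+K\varphi|\nabla w|^2\Big)\d\mm$$
for bounded $\varphi\ge0$ in $W^{1,2}$. Using cutoffs we may take $\varphi=(|\nabla w|^2+\delta)^{(r-2)/2}$. The first term on the right is then at most $(2-r)\int\varphi|\Hess w|^2\d\mm$. Absorbing it and letting $\delta\downarrow0$, we get
$$(r-1)\int|\nabla w|^{r-2}|\Hess w|^2\d\mm\le\|\nabla w\|_r^{r-1}\big(\|\nabla\Delta w\|_r+|K|\|\nabla w\|_r\big).$$
By H\"older's inequality, $\|\Hess w\|_r^2\le C\|\nabla w\|_r(\|\nabla\Delta w\|_r+\|\nabla w\|_r)\le Ct^{-2}\|f\|_r^2$.
\end{proof}

\subsection{The definition of order and some examples}
\begin{definition}
The \emph{order} of $y\in X$ is
$$\alpha(y):=\inf\{a>0:\ \mm(B_\rho(y))\ge\exp(-\rho^{-a})\text{ for all small }\rho\}\in[0,\infty].$$
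\end{definition}

\begin{example}[Spaces of small order]\label{ex:order}{\rm
If $\mm$ is locally doubling, for instance on an $\RCD^*(K,N)$ space, then $\alpha\equiv0$.

Let $Y$ be a compact $\RCD(0,N)$ probability space, and let $X$ be the $\ell^2$-product of the rescaled copies $j^{-\lambda}Y$, $j\ge1$, with $\lambda>1/2$. To lie in a ball of radius $\rho$ it suffices to prescribe $O(\rho^{-1/(\lambda-1/2)})$ coordinates up to a power of $\rho$. So $\alpha\le1/(\lambda-1/2)$ everywhere, which is less than $1/3$ if $\lambda>7/2$.

Finally, suppose that each ball of $X$ can be covered by $N(\rho)\le\exp(C\rho^{-a})$ balls of radius $\rho$. The points $y$ of that ball with $\mm(B_{2\rho}(y))<\rho/N(\rho)$ form a set of measure at most $\rho$. By the Borel--Cantelli lemma, $\alpha\le a$ almost everywhere.}\fr
\end{example}

\subsection{Some properties of points of finite order}
Part (i) of the next lemma replaces the Laplacian comparison. Part (ii) says that the heat kernel stays close to its pole along \emph{every} geodesic from $x$ to $p$. It adapts the argument by which Daneri and Savar\'e \cite{DS} deduce convexity from (H1).

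\begin{lemma}\label{lem:order}
Let $\alpha(p)<b<1$.
\begin{enumerate}
\item[(i)] On every bounded set, $P_s(r_p^2)\le r_p^2+Cs^{1/(1+b)}$ for $0<s\le2$.
\item[(ii)] Let $x\ne p$ and $a_0>\alpha(x)$. There is $C$ such that, for every $y$ on a geodesic from $x$ to $p$ and $0<s\le1$,
$$W_2^2(h_{s,y},\delta_y)\le C\big(\rho^2+\rho\,\sfd(x,y)\big),\qquad\rho:=s^{1/(2+a_0)}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $y$ in a bounded set and $s\le2$, the measures $h_s=h_{s,y}$ lie in a $W_2$-bounded set. So $S(s):=\Ent h_s+C\ge0$ for a suitable $C$. Let $\nu_p,\nu_x$ be the normalized restrictions of $\mm$ to $B_\rho(p),B_\rho(x)$. Their entropies are at most $C\rho^{-b}$ and $C\rho^{-a_0}$.

(i) By (H1), $W_2^2(h_s,\nu_p)\le W_2^2(\delta_y,\nu_p)+Cs\rho^{-b}$. Replacing $\nu_p$ by $\delta_p$ changes both sides by at most $C\rho$. Take $\rho=s^{1/(1+b)}$.

(ii) Let $\ell:=\sfd(x,p)$, $\vartheta:=\sfd(x,y)/\ell$ and $\Phi(\sigma):=(1-\vartheta)W_2^2(h_\sigma,\nu_x)+\vartheta W_2^2(h_\sigma,\nu_p)$. The triangle inequality gives
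$$\Phi(0)\le\vartheta(1-\vartheta)(\ell^2+4\ell\rho)+\rho^2,\qquad\Phi(s)\ge\vartheta(1-\vartheta)W_2^2(\nu_x,\nu_p)\ge\vartheta(1-\vartheta)(\ell^2-4\ell\rho).$$
We integrate (H1) for $\nu_x$ and $\nu_p$ and use that $S$ is nonincreasing:
$$sS(s)\le\tfrac12(\Phi(0)-\Phi(s))+Cs(1+\rho^{-a_0}+\vartheta\rho^{-b})\le C(\rho^2+\vartheta\rho).$$
Now $W_2^2(h_s,h_{2s})\le sS(s)$ by (H1). Apply this at the times $2^{-i}s$, $i\ge1$, and sum the square roots.
\end{proof}

\section{The notion of angle in $\RCD(K,\infty)$ spaces}
\subsection{Approximation of the distance functions}
Fix $p,q\in X$ and numbers $b,\beta,R$ with
$$\alpha(p),\alpha(q)<b<1,\qquad0<\beta<\frac{1-b}{1+b},\qquad R\ge1.$$
Constants may depend on these data. For $\xi\in\R^2$ set
$$u_1:=\tfrac12(R^2-r_p^2)_+,\qquad u_2:=\tfrac12(R^2-r_q^2)_+,\qquad u:=(u_1,u_2),\qquad u_\xi:=\xi_1u_1+\xi_2u_2.$$
Let $G$ be a bounded, positive semidefinite Borel representative of the matrix $(\langle\nabla u_i,\nabla u_j\rangle)$. Write $\langle\xi,\zeta\rangle_x:=\xi^TG(x)\zeta$, and let $|\xi|_x$ be the associated seminorm. Below $0<t\le1$.

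\begin{lemma}\label{lem:approx}
There are Borel functions $e_t\ge t^\beta$, with $\int_Se_t\,\d\mm\le C_St^\beta$ for every bounded Borel set $S$, such that for every $x\in X$:
\begin{enumerate}
\item[(i)] if $\xi\in[0,1]^2$ and $0\le\sigma\le2t^2$, then $P_\sigma u_\xi\ge u_\xi-te_t(x)$ on $X$, and $P_\sigma u_\xi(x)\le u_\xi(x)+te_t(x)$;
\item[(ii)] if $\xi\in[-1,1]^2$, then $\Lip(P_{t^2}u_\xi|_{B_{6Rt}(x)})^2\le|\xi|_x^2+e_t(x)$.
\end{enumerate}
Moreover, for some $r\in(1,2)$,
\begin{equation}\label{eq:besov}
\|\nabla(u-P_{t^2}u)\|_r+t\|\Delta P_{t^2}u\|_r+t\|\Hess P_{t^2}u\|_r\le Ct^\beta.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:order}(i) and $u_i\ge0$,
\begin{equation}\label{eq:oneside}
P_\sigma u_i\ge u_i-C\sigma^{1/(1+b)}\,1_{\{u_i>0\}}\quad\text{on }X,\qquad0<\sigma\le2.
\end{equation}
Since $P_\sigma u_i-u_i$ has integral zero, its $L^1$ norm is at most $C\sigma^{1/(1+b)}$. It is also bounded. With $r:=2/((1+b)(1+\beta))\in(1,2)$ we get $\|P_\sigma u-u\|_r\le C\sigma^{(1+\beta)/2}$. Apply Lemma \ref{lem:Lr} to $P_\sigma u-P_{2\sigma}u=P_\sigma(u-P_\sigma u)$. Summing over $\sigma=2^{-i}t^2$ for the gradient, and over $\sigma=2^it^2\le1$ for the second derivatives, gives \eqref{eq:besov}.

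For a large constant $C_0$ define
$$e_t(x):=C_0\Big(t^\beta+t^{-1}|P_{2t^2}u-u|(x)+\sup_{z\in B_{12Rt}(x)}|P_{t^2}G(z)-G(x)|\Big).$$
The first inequality in (i) follows from \eqref{eq:oneside}. The second follows from its consequence $P_\sigma u_i\le P_{2t^2}u_i+Ct^{1+\beta}$. Part (ii) follows from \eqref{eq:SL} and $|\nabla P_{t^2}u_\xi|^2\le c_{t^2}\,\xi^T(P_{t^2}G)\xi$.

It remains to bound the supremum in $L^r$. Let $G'$ be the Gram matrix of $\nabla P_{t^2}u$. By \eqref{eq:besov}, the function $\psi:=|G-G'|+t|\nabla G'|$ satisfies $\|\psi\|_r\le Ct^\beta$. By (H3), $P_{t^2}\psi\le C(P_{t^2}\psi^r(x))^{1/r}$ on $B_{24Rt}(x)$. Using (H2) and \eqref{eq:SL} for $P_{t^2}G'$, we obtain for $z\in B_{12Rt}(x)$
$$|P_{t^2}G(z)-G(x)|\le C\big(P_{t^2}\psi^r(x)\big)^{1/r}+|P_{t^2}G'-G'|(x)+\psi(x).$$
Each term has $L^r$ norm at most $Ct^\beta$; for the second we use Lemma \ref{lem:Lr}.
\end{proof}

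Next we show that from most points one can move so that $u_\xi$ increases at almost the maximal rate. For $\xi\in[0,1]^2$ put
$$Q_tu_\xi(x):=\sup_y\Big\{u_\xi(y)-\frac{\sfd^2(x,y)}{2t}\Big\},\qquad E_{t,\xi}(x):=u_\xi(x)+\frac t2|\xi|_x^2-Q_tu_\xi(x).$$
As $u_\xi$ is $2R$-Lipschitz, the supremum can be restricted to $\sfd(x,y)\le4Rt$.

\begin{lemma}\label{lem:HL}
We have $\int(E_{t,\xi})_+\,\d\mm\le Ct^{1+\beta}$, uniformly in $\xi\in[0,1]^2$.
\end{lemma}
\begin{proof}
Write $f=u_\xi$ and $g_\sigma:=Q_\sigma f-f$ for $\sigma\le t$. These functions are $C$-Lipschitz and bounded by $Ct$. They vanish outside a fixed bounded set, and so does $E_{t,\xi}$ a.e. The Hamilton--Jacobi inequality $\partial_\sigma Q_\sigma f\ge\frac12|DQ_\sigma f|^2$ of \cite[Section 3]{AGS1} gives
$$\int g_t\,\d\mm\ge\frac12\int_0^t\!\!\int|\nabla f+\nabla g_\sigma|^2\,\d\mm\,\d\sigma\ge\frac t2\int|\nabla f|^2\d\mm+\int_0^t\!\!\int\langle\nabla g_\sigma,\nabla f\rangle\,\d\mm\,\d\sigma.$$
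By \eqref{eq:besov},
$$\int\langle\nabla g_\sigma,\nabla f\rangle\,\d\mm=\int\big(\langle\nabla g_\sigma,\nabla(f-P_{t^2}f)\rangle-g_\sigma\Delta P_{t^2}f\big)\d\mm=O(t^\beta).$$
Hence $\int E_{t,\xi}\,\d\mm\le Ct^{1+\beta}$. On the other hand, Lemma \ref{lem:approx} gives
\begin{equation}\label{eq:upper}
u_\xi(y)-u_\xi(x)\le\big(|\xi|_x^2+e_t(x)\big)^{1/2}\sfd(x,y)+2te_t(x)\qquad\text{for }y\in B_{6Rt}(x).
\end{equation}
So $E_{t,\xi}\ge-3te_t$, and the claim follows.
\end{proof}

\subsection{The case of points of small order}
The following lemma takes the place of the splitting theorem. The principle that near equality in a sharp heat kernel inequality detects a Euclidean direction is not new; see \cite{CK} for an infinitesimal form of it in Ricci flow. Here we use it for poles whose distance $t$ is much larger than the diffusion length $\sqrt s$.

Fix $0<a<a'<\kappa<1$ and $\xi^0\ne\xi^1$ in $[0,1]^2$. Set $s:=t^{2+a}$ and $k:=\lceil t^{-a'/2}\rceil$. Let $\Xi_t$ consist of the $2k+1$ equally spaced points of the segment $[\xi^0,\xi^1]$, endpoints included.

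\begin{lemma}[Interpolation of heat kernels]\label{lem:core}
Let $x\in X$. Suppose that along a sequence $t\downarrow0$ we have $P_sr_x(x)=o(t)$ and $e_t(x)\le t^\kappa$, and that for each $\xi\in\Xi_t$ a point $y_\xi$ is given with
\begin{equation}\label{eq:yxi}
\sfd(x,y_\xi)\le4Rt,\qquad u_\xi(y_\xi)-\frac{\sfd^2(x,y_\xi)}{2t}\ge u_\xi(x)+\frac t2|\xi|_x^2-2t^{1+\kappa}.
\end{equation}
Then $W_1(h_{s,y_{\xi^0}},h_{s,y_{\xi^1}})\le t|\xi^0-\xi^1|_x+o(t)$.
\end{lemma}
\begin{proof}
Put $B:=B_{6Rt}(x)$, $\mu_\xi:=h_{s,y_\xi}$, $\lambda:=t/2s$ and $\eps:=t^{\kappa-a}=2\lambda t^{1+\kappa}$. All estimates below hold for small $t$, uniformly in $\xi\in\Xi_t$.

\emph{Step 1: the tilted measures.} Let $F_\xi$ be an extension of $P_{t^2}u_\xi|_B$ to $X$ with the same Lipschitz constant, so that $\Lip(F_\xi)^2\le|\xi|_x^2+t^\kappa$. Then $|F_\xi-P_{t^2}u_\xi|\le C(r_x-6Rt)_+$. If $\sfd(x,y)\le4Rt$, then $P_sr_x(y)\le5Rt$ by (H1). By (H4), both $h_{s,y}(X\setminus B)$ and $P_s|F_\xi-P_{t^2}u_\xi|(y)$ are therefore at most $Ce^{-t^{-a}/5}$, which is smaller than any power of $t$. Lemma \ref{lem:approx}(i), with $\sigma=t^2+s$, now gives
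\begin{equation}\label{eq:means}
P_sF_\xi(x)\le u_\xi(x)+2t^{1+\kappa},\qquad P_sF_\xi(y_\xi)\ge u_\xi(y_\xi)-2t^{1+\kappa}.
\end{equation}
Define
$$Z_\xi:=P_s(e^{\lambda F_\xi})(x),\qquad\nu_\xi:=Z_\xi^{-1}e^{\lambda F_\xi}h_{s,x},\qquad\Lambda(\xi):=\lambda\Big(u_\xi(x)+\frac t2|\xi|_x^2\Big).$$

\emph{Step 2: $\nu_\xi$ is close to $\mu_\xi$.} Since $\lambda s=t/2$ and $c_s=1+O(t^2)$, (H4) and \eqref{eq:means} give $\log Z_\xi\le\Lambda(\xi)+C\eps$. By (H3), \eqref{eq:means} and \eqref{eq:yxi},
\begin{align*}
0\le\Ent(\mu_\xi|\nu_\xi)&=\Ent(\mu_\xi|h_{s,x})-\lambda P_sF_\xi(y_\xi)+\log Z_\xi\\
&\le\lambda\Big(c_s\frac{\sfd^2(x,y_\xi)}{2t}-P_sF_\xi(y_\xi)\Big)+\log Z_\xi\le\log Z_\xi-\Lambda(\xi)+C\eps.
\end{align*}
Consequently
\begin{equation}\label{eq:tilt}
|\log Z_\xi-\Lambda(\xi)|\le C\eps,\qquad H^2(\mu_\xi,\nu_\xi)\le C\eps,\qquad\nu_\xi(X\setminus B)\le C\eps.
\end{equation}
The last bound uses $\nu_\xi(X\setminus B)^{1/2}\le\mu_\xi(X\setminus B)^{1/2}+H(\mu_\xi,\nu_\xi)$.

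\emph{Step 3: neighbouring tilts.} Divide $[\xi^0,\xi^1]$ into $k$ equal parts. Let $[\xi,\xi']$ be one of them and let $\zeta\in\Xi_t$ be its midpoint. On $B$ we have $F_\zeta=(F_\xi+F_{\xi'})/2$. By \eqref{eq:tilt} and the parallelogram identity,
$$\int\sqrt{\d\nu_\xi\,\d\nu_{\xi'}}\ge\frac{Z_\zeta\,\nu_\zeta(B)}{\sqrt{Z_\xi Z_{\xi'}}}\ge\exp\Big(-\frac{t^2|\xi-\xi'|_x^2}{16s}-C\eps\Big).$$
Thus $H:=H(\mu_\xi,\mu_{\xi'})\le t|\xi-\xi'|_x/\sqrt{8s}+C\sqrt\eps$. This tends to zero because $a'>a$.

\emph{Step 4: from $H$ to $W_1$.} Let $g$ be $1$-Lipschitz. Let $\delta$ be the difference of its means under $\mu_\xi$ and $\mu_{\xi'}$, and let $c$ be their average. By Cauchy--Schwarz and the variance bound in (H4),
$$\delta^2\le2H^2\int(g-c)^2\,\d(\mu_\xi+\mu_{\xi'})\le H^2(8c_ss+\delta^2).$$
Hence $W_1(\mu_\xi,\mu_{\xi'})\le(1+o(1))\,t|\xi-\xi'|_x+Ct^{1+\kappa/2}$. Summing over the $k$ parts finishes the proof, since $kt^{\kappa/2}\to0$.
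\end{proof}

A set $A$ is \emph{porous} if $\limsup_{y\to x}\dist(y,A)/\sfd(x,y)>0$ at every $x\in A$. By Lebesgue's density theorem, porous sets are negligible for a locally doubling measure.

\begin{theorem}[Equivalence of the angles without a dimension bound]\label{thm:main}
Let $(X,\sfd,\mm)$ be a geodesic $\RCD(K,\infty)$ space with full support. Let $p,q\in X$ satisfy $b_0:=\max\{\alpha(p),\alpha(q)\}<1$. For $\mm$-a.e.\ $x\ne p,q$ such that
\begin{equation}\label{eq:hyp}
\alpha(x)<\frac23\cdot\frac{1-b_0}{1+b_0},
\end{equation}
the number $\theta:=\arccos\langle\nabla r_p,\nabla r_q\rangle(x)$ has the following properties.
\begin{enumerate}
\item[(i)] $|D^\downarrow(\xi_1r_p+\xi_2r_q)|^2(x)=\xi_1^2+2\xi_1\xi_2\cos\theta+\xi_2^2$ for all $\xi_1,\xi_2\ge0$. In particular \eqref{eq:intro} holds.
\item[(ii)] For all geodesics $\gamma$ from $x$ to $p$ and $\eta$ from $x$ to $q$, the limit \eqref{eq:alex} exists and equals $\cos\theta$.
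\item[(iii)] $\theta\in\angle_{pxq}$. If porous sets are $\mm$-negligible, then $\angle_{pxq}=\{\theta\}$.
\end{enumerate}
Condition \eqref{eq:hyp} holds whenever $p,q,x$ all have order less than $1/3$.
\end{theorem}
\begin{proof}
\emph{Step 1: the choice of $x$.} By countable exhaustion we may fix $R\ge1$ and $0<a_0<\frac23\frac{1-b_0}{1+b_0}$, and consider only points with $r_p(x),r_q(x)<R$ and $\alpha(x)<a_0$. Choose $b,\beta$ as in the previous subsection and $a,a',\kappa$ so that
$$a_0<a<a'<\kappa<\tfrac23\beta.$$
From now on $t$ runs through the sequence $2^{-j}$. For rational $\sigma_1,\sigma_2\in(0,1]$ put $\xi^0:=(\sigma_1,0)$ and $\xi^1:=(0,\sigma_2)$. By Lemmas \ref{lem:approx} and \ref{lem:HL}, the inequalities
\begin{equation}\label{eq:good}
e_t(x)\le t^\kappa,\qquad E_{t,\xi}(x)\le t^{1+\kappa}\quad\text{for all }\xi\in\Xi_t
\end{equation}
fail on a subset of $B_R(p)$ of measure at most $Ct^{\beta-\kappa-a'/2}$. The exponent is positive. By Borel--Cantelli, for a.e.\ $x$ and every rational pair, \eqref{eq:good} holds for all small $t$. Fix such an $x$, at which the chain rule $|\xi|_x=|\xi_1r_p\nabla r_p+\xi_2r_q\nabla r_q|(x)$ also holds.

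\emph{Step 2: proof of (i).} By \eqref{eq:upper}, $|D^\uparrow u_\xi|(x)\le|\xi|_x$ for $\xi\in[0,1]^2$. The definition of slope gives $Q_tu_\xi(x)-u_\xi(x)\le\frac t2|D^\uparrow u_\xi|^2(x)+o(t)$. So \eqref{eq:good} yields the opposite inequality for $\xi=(\sigma_1,\sigma_2)/2$, which belongs to every $\Xi_t$. By continuity and homogeneity, $|D^\uparrow u_\xi|(x)=|\xi|_x$ whenever $\xi_1,\xi_2\ge0$. Now
\begin{equation}\label{eq:lin}
u_1-u_1(x)=-r_p(x)\,(r_p-r_p(x))+O(r_x^2),
\end{equation}
and likewise for $u_2$. Since $|D^\downarrow r_p|(x)=|D^\downarrow r_q|(x)=1$, we obtain $|\nabla r_p|(x)=|\nabla r_q|(x)=1$, and then (i).

\emph{Step 3: the distance between the geodesics.} Let $y^0:=\gamma(t|\xi^0|_x)$ and $y^1:=\eta(t|\xi^1|_x)$. By \eqref{eq:lin}, these points satisfy \eqref{eq:yxi} for $\xi^0$ and $\xi^1$. For the other $\xi\in\Xi_t$, points $y_\xi$ are provided by \eqref{eq:good}. Since $a>a_0$, Lemma \ref{lem:order}(ii) gives $W_2(h_{s,y},\delta_y)=o(t)$ for $y=x,y^0,y^1$. Lemma \ref{lem:core} applies, and
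$$\sfd(y^0,y^1)\le t|\xi^0-\xi^1|_x+o(t).$$

For the lower bound consider the bounded family of linear forms $\zeta\mapsto(P_{t^2}u_\zeta(y^i)-P_{t^2}u_\zeta(x))/t$. By Lemma \ref{lem:approx} and \eqref{eq:lin}, any limit $l$ of them satisfies $|l(\zeta)|\le|\xi^i|_x|\zeta|_x$ and $l(\xi^i)\ge|\xi^i|_x^2$. Hence $l=\langle\xi^i,\cdot\rangle_x$. With $\zeta=\xi^0-\xi^1$, Lemma \ref{lem:approx}(ii) now gives $\sfd(y^0,y^1)\ge t|\xi^0-\xi^1|_x-o(t)$.

The functions $(\sigma_1,\sigma_2)\mapsto\sfd(y^0,y^1)/t$ are equi-Lipschitz, so the convergence extends uniformly to $[0,1]^2$. Therefore, as $\sigma,\sigma'\downarrow0$,
\begin{equation}\label{eq:dist}
\sfd(\gamma(\sigma),\eta(\sigma'))=\sqrt{\sigma^2+\sigma'^2-2\sigma\sigma'\cos\theta}+o(\sigma+\sigma').
\end{equation}

\emph{Step 4: proof of (ii).} Fix $L>1$. Formula \eqref{eq:dist} gives \eqref{eq:alex} in the range $1/L\le\sigma'/\sigma\le L$. By symmetry it remains to treat $\sigma'\ge L\sigma$. Apply (i) to $r_p+\eps r_q$ along $\gamma$ and let $\eps\downarrow0$. This gives the first inequality in
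\begin{equation}\label{eq:chain}
\begin{split}
-\sigma\cos\theta-o(\sigma)&\le r_q(\gamma(\sigma))-r_q(x)\le\sfd(\gamma(\sigma),\eta(\sigma'))-\sigma'\\
&\le\sfd(\gamma(\sigma),\eta(L\sigma))-L\sigma\le-\sigma\cos\theta+\frac\sigma{2L}+o(\sigma).
\end{split}
\end{equation}
The next two are triangle inequalities, and the last follows from \eqref{eq:dist}. With $\delta:=\sfd(\gamma(\sigma),\eta(\sigma'))-\sigma'\in[-\sigma,\sigma]$, the quotient in \eqref{eq:alex} equals
$$-\frac\delta\sigma+\frac{\sigma^2-\delta^2}{2\sigma\sigma'}=\cos\theta+O(1/L)+o(1).$$
Letting $L\to\infty$ proves (ii).

\emph{Step 5: proof of (iii).} Exchanging $p$ and $q$ in \eqref{eq:chain} shows that $r_p\circ\eta$ has derivative $-\cos\theta$ at $0$. Thus $|D(r_q+\eps r_p)|(x)\ge1+\eps\cos\theta$ for $\eps$ of either sign, with equality at $\eps=0$. Hence $c^-\le\cos\theta\le c^+$.

Suppose that porous sets are negligible, and let $A_j:=\{e_t\le t^\kappa\text{ for all dyadic }t\le2^{-j}\}$. Discarding a null set, we may assume that, for some $j$, $x\in A_j$ and $\dist(y,A_j)=o(\sfd(x,y))$. On $A_j$ we have $|P_{t^2}u_i-u_i|\le t^{1+\kappa}$, so $|P_{t^2}u_i-u_i|=o(t)$ on all of $B_t(x)$. By Lemma \ref{lem:approx}(ii), $|Du_\zeta|(x)\le|\zeta|_x$ for every $\zeta\in\R^2$. By \eqref{eq:lin}, $|D(r_q+\eps r_p)|^2(x)\le1+2\eps\cos\theta+\eps^2$ for all $\eps$, and so $c^+=c^-=\cos\theta$.
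\end{proof}

\begin{remark}{\rm
On an $\RCD^*(K,N)$ space the theorem applies to all $p,q$ and gives $\angle_{pxq}=\{\theta\}$ a.e. It also applies to all $p,q$ on the infinite products of Example \ref{ex:order} with $\lambda>7/2$. Under the purely metric covering condition of that example, with $a<1/3$, it applies to almost all $p,q$.}\fr
\end{remark}

\section{The case of general limits of manifolds of unbounded dimension}\label{sec:ex}
In this section manifolds are closed and connected and carry their normalized volume. A \emph{limit space} is a compact, fully supported measured Gromov--Hausdorff limit of manifolds with $\Ric>0$. It is geodesic and $\RCD(0,\infty)$. In both constructions a sphere of high dimension plays the role of a convex weight, as in \cite{Lo}.

\subsection{Non uniqueness of the angle cone}
That slopes can be dictated by regions of very small measure is familiar in Hilbert space \cite{PT}. Here it happens for distance functions from points.

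\begin{theorem}\label{thm:cone}
There are a limit space with $\alpha\equiv0$ and points $p\ne q$ such that $0\in\angle_{pxq}$ for a.e.\ $x$, while the Alexandrov angle $\theta\in\angle_{pxq}$ is positive on a set of positive measure.
\end{theorem}
\begin{proof}
Let $M_0:=S^2$ and $\delta_0:=1/2$. Suppose that $(M_{j-1},g_{j-1})$ has dimension $n$ and $\Ric>0$. Put $\eps_j:=1/(j+2)$. Let $\phi(z):=Ae^{-1/(z-\eps_j)}$ for $z>\eps_j$ and $\phi(z):=0$ otherwise, with $A>0$ so large that $e^{\phi(2\eps_j)}\ge j$. For small $\delta$ let $k:=\lceil\log^3(1/\delta)\rceil$, let $z$ be the height function on the unit sphere $S^k$, and set
$$M_j:=S^k\times M_{j-1},\qquad g_j:=\delta^2g_{S^k}+e^{2\phi(z)}g_{j-1}.$$
The Ricci tensor has the two diagonal blocks
$$(k-1)g_{S^k}-n(\Hess\phi+\d\phi^2),\qquad\Ric_{M_{j-1}}-\delta^{-2}e^{2\phi}(\Delta\phi+n|\nabla\phi|^2)\,g_{j-1},$$
with derivatives taken on the unit sphere. The first is positive for large $k$. For the second, with $c,C>0$ independent of $k$, on $\{z>\eps_j\}$ we have
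$$\Delta\phi+n|\nabla\phi|^2\le\phi'(z)\big((z-\eps_j)^{-2}+C-k\eps_j\big)\le Ce^{-c\sqrt k}=o(\delta^2),$$
because the bracket is positive only if $z-\eps_j\le Ck^{-1/2}$. So $\Ric>0$ for small $\delta$.

The measure of $M_j$ is the product of that of $M_{j-1}$ and a measure $\mu_j$ on $S^k$ with density proportional to $e^{n\phi}$. A ball of radius $\rho\le1$ in $M_j$ has measure at least $c\rho^n(\rho/2\pi)^k$. We fix $\delta=\delta_j\le\delta_{j-1}/(j+1)$ so small that $\mu_j(|z|>\eps_j)\le2^{-j}$, and that balls of radius $\rho\le7\delta_j$ have measure at least $\exp(-2\log^4(1/\rho))$.

Let $X$ be the product of $M_0$ and all the spheres, with the product measure. Pull back the distance $\sfd_j$ of $M_j$ to $X$. Passing through the south pole shows that $\sfd_{j-1}\le\sfd_j\le\sfd_{j-1}+2\pi\delta_j$. So $\sfd:=\lim\sfd_j$ makes $X$ a limit space, and $\sfd_j\le\sfd\le\sfd_j+4\pi\delta_{j+1}$. If $20\delta_{j+1}<\rho\le20\delta_j$, a ball of radius $\rho$ contains the concentric $\sfd_j$-ball of radius $\rho/3$. Hence $\alpha\equiv0$.

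Let $p,q$ have different coordinates in $M_0$ and all other coordinates at the south poles. For a.e.\ $x$, the $j$-th height satisfies $|z_j|\le\eps_j$ for all large $j$. Obtain $y_j$ from $x$ by moving the $j$-th coordinate to the north pole. Then $\sfd(x,y_j)\le(\pi/2+o(1))\delta_j$. Since $g_j$ is a product metric on $\{z\le\eps_j\}$, we have $r_p(x)\le\sfd_{j-1}(x,p)+o(\delta_j)$. A path in $M_j$ from $y_j$ to $p$ starts with an arc in $\{z\ge2\eps_j\}$ of length at least $\delta_j\arccos(2\eps_j)$. Projection to $M_{j-1}$ shortens this arc by a factor at least $j$. Therefore
$$r_p(y_j)\ge\sfd_{j-1}(x,p)+(1-1/j)\,\delta_j\arccos(2\eps_j)\ge r_p(x)+(1-o(1))\,\sfd(x,y_j).$$
The same holds for $q$. So $|D(r_q+\eps r_p)|(x)=1+\eps$ for $\eps\ge0$, that is, $c^+=1$.

Finally, Theorem \ref{thm:main} applies. If $\theta=0$ a.e., then $\nabla(r_p-r_q)=0$ and $r_p-r_q$ is constant, which is impossible for $p\ne q$.
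\end{proof}

\subsection{Non existence of Honda's angle}
Consider compact metric spaces with a probability measure, not necessarily of full support, and two marked points $p,q$. The Gromov--Hausdorff--Prokhorov distance makes their isomorphism classes a complete metric space (see \cite{ADH}; a second marked point changes nothing). Let $\mathcal C$ be the closure of the manifolds with $\Ric>0$. Membership in $\mathcal C$ does not depend on the marked points.

\begin{lemma}\label{lem:warp}
Let $(Y,\sfd,\mm)\in\mathcal C$ and let $w>0$ be continuous on $Y$. Then $Y\times[-1,1]$, with the length element $(\d y^2+w(y)^2\d s^2)^{1/2}$ and the measure $\mm\otimes\delta_0$, belongs to $\mathcal C$.
\end{lemma}
\begin{proof}
Warped products of compact length spaces converge when the bases converge and the positive warping functions converge uniformly. So we may assume that $(Y,g)$ is a manifold with $\Ric>0$ and that $w$ is smooth.

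For small $\tau>0$ give $Y\times\R$ the metric $\hat g:=(1+\tau s^2)^2g+W^2\d s^2$. Here $W$ is smooth, $\min w\le W\le w$, $W=\min w$ for $|s|\le\tau$, and $W=w$ for $|s|\ge2\tau$. As $\tau\to0$, the region $B:=\{|s|\le1\}$ converges to the required space. Indeed $\hat g\le(1+\tau)^2(g+w^2\d s^2)$ on $B$, while $s\mapsto{\rm sign}(s)(|s|-2\tau)_+$ induces a $1$-Lipschitz map in the other direction. For small $\tau$, $\Ric_{\hat g}$ is positive on nonzero vectors tangent to $\{s=0\}$.

Let $v:=(e^{As^2}-1)/(e^A-1)$. Its Hessian is a positive multiple of $\Hess(s^2)+A\,\d(s^2)\otimes\d(s^2)$. For $s\ne0$, $\Hess(s^2)$ is positive definite on $\ker\d s$. It is positive definite on all vectors for $0<|s|\le\tau$, and it equals $2\,\d s^2$ at $s=0$. So for large $A$ we have $\Hess v\ge0$ on $B$, and the only null vectors are those tangent to $\{s=0\}$.

Consider the closed hypersurfaces
$$N_k:=\{(z,\omega)\in B\times\R^k:\ v(z)+|\omega|^2/\eps^2=1\}.$$
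Their second fundamental form $\rm II$ is nonnegative. Where $\omega\ne0$, the tangent space splits into that of $N_1$ and the $k-1$ directions of rotation of $\omega$. The latter are principal directions, with a curvature $\lambda$ that is a positive continuous function on $N_1$, independent of $k$. By the Gauss equation, $\Ric_{N_k}$ is block diagonal, it is at least $(k-2)\lambda^2$ on the rotation directions, and it equals
$$\Ric_{N_1}+(k-1)\lambda\,{\rm II}\qquad\text{on }TN_1.$$
A unit null vector $e$ of $\rm II$ is tangent to $\{s=0\}$. There the normal lies in the Euclidean factor, so $\Ric_{N_1}(e,e)=\Ric_{\hat g}(e,e)>0$. By compactness, $\Ric_{N_k}>0$ for large $k$.

The projection $N_k\to B$ is $1$-Lipschitz, its fibres have diameter at most $\pi\eps$, and it has the section $\omega=(\eps\sqrt{1-v},0,\dots,0)$. Thus its distortion tends to zero with $\eps$, uniformly in $k\ge2$. The volume of $N_k$ projects to a multiple of $|\omega|^{k-1}$ times that of $N_1$. As $k\to\infty$ it concentrates at $s=0$, and its image in $B$ tends to $\mm\otimes\delta_0$ because $W$ is constant near $s=0$.
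\end{proof}

\begin{theorem}\label{thm:noangle}
There are a limit space $X$, points $p\ne q$ and a set of measure at least $1/7$ at each point $x$ of which Honda's angle does not exist, for any choice of geodesics $\gamma,\eta$ from $x$ to $p,q$. More precisely,
$$\liminf_{t\downarrow0}\frac{\sfd(\gamma(t),\eta(t))}t\le\frac{19}{10},\qquad\limsup_{t\downarrow0}\frac{\sfd(\gamma(t),\eta(t))}t=2.$$
\end{theorem}
\begin{proof}
Let $\mathcal U\subset\mathcal C$ consist of the spaces with $p\ne q$ and $\int|\nabla(r_p+r_q)|^2\d\mm>1$, the gradient being computed on the support. The Cheeger energy is lower semicontinuous along converging ${\rm CD}(0,\infty)$ spaces \cite[Theorem 6.8]{GMS}, so $\mathcal U$ is open. It contains $S^2$ with two nearby marked points.

In each space, let $A_j$ be the set of $x$ for which there is $0<t<\min\{1/j,r_p(x),r_q(x)\}$ such that $\sfd(\gamma(t),\eta(t))>(2-1/j)t$ for all $\gamma,\eta$. Define $A_j'$ in the same way with the inequality $\sfd(\gamma(t),\eta(t))<\frac{19}{10}t$. Both sequences of sets decrease. By Baire's theorem, it suffices to show that for each $j$ each of the conditions
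\begin{equation}\label{eq:baire}
\mm(B_{1/j}(y))>0\ \text{ for all }y,\qquad\mm(A'_j)>\tfrac17,\qquad\mm(A_j)>1-\tfrac1j
\end{equation}
is open and dense in $\mathcal U$.

Embed a converging sequence of spaces in a common compact space. By the Arzel\`a--Ascoli theorem, if $x_i\to x\in A_j$, then $x_i\in A_j$ for large $i$; the same holds for $A_j'$. Openness of all three conditions follows from weak convergence of the measures.

Manifolds are dense in $\mathcal U$ and satisfy the first condition. On a manifold in $\mathcal U$ the Riemannian angle satisfies $\int\cos\theta\,\d\mm>-1/2$, so $\mm(\cos\theta>-3/4)>1/7$. Since $\sqrt{7/2}<19/10$, the second condition holds too.

For the third, let $(M,g,p,q)$ be a manifold in $\mathcal U$. Fix an integer $L>12j$, then a small $\rho>0$, then a large $\Lambda$. For $i\in(\mathbb Z/L\mathbb Z)^2$, let $\psi_i(x)$ be the $\ell^\infty$-distance in $(\R/L\mathbb Z)^2$ from $(r_p(x),r_q(x))/\rho$ to $i$. It is $1/\rho$-Lipschitz. Put
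$$\chi_i:=\min\{1,(2-\psi_i)_+\},\qquad w_i:=2L\rho\,e^{-\Lambda\chi_ir_p}.$$
Let $Y:=M\times[-1,1]^{L^2}$, with the metric $g+\sum w_i^2\d s_i^2$, the measure of $M$ placed on $M\times\{0\}$, and the marked points $(p,1,\dots,1)$ and $(q,0)$. By repeated use of Lemma \ref{lem:warp}, $Y\in\mathcal C$. As $\rho\to0$, $Y$ tends to $M$ uniformly in $\Lambda$. So it suffices to prove that $(x,0)\in A_j$ whenever $r_p(x),r_q(x)\ge\sqrt\rho$; here and below $r_p,r_q$ refer to $M$.

Choose $i$ with $\psi_i(x)\le1/2$. Let $\gamma=(c,s):[0,\ell]\to Y$ be a geodesic from $(x,0)$ to the first marked point. Then $\ell\le(r_p(x)^2+4L^4\rho^2)^{1/2}\le r_p(x)+\rho/2$, and so
\begin{equation}\label{eq:rp}
r_p(x)-t\le r_p(c(t))\le r_p(x)-t+\rho/2.
\end{equation}
Along $c$, the function $\chi_ir_p$ is therefore at least $r_p(x)-\rho/4$ for $t\le\rho/4$, and at most $r_p(x)-\rho/2$ for $t\ge\rho$. Since $\gamma$ minimizes the energy, $s_i$ minimizes $\int w_i(c)^2\dot s_i^2$ with its endpoints fixed. Thus $\dot s_i$ is proportional to $w_i(c)^{-2}$, and
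$$1-s_i(\rho)\le\frac{4\ell}\rho\,e^{-\Lambda\rho/2}\le\frac12.$$

Take $t:=L\rho/2$. Then $s_i(t)\ge1/2$, and $\psi_i(c(t))\ge L/2-1$ by \eqref{eq:rp}. Any geodesic $\eta$ from $(x,0)$ to $(q,0)$ stays in $M\times\{0\}$, and $\psi_i(\eta(t))\ge L/2-1$ as well. Consider a path from $\gamma(t)$ to $\eta(t)$. If its projection to $M$ meets $\{\psi_i<2\}$, its length is at least $(L-6)\rho=(2-12/L)t$. Otherwise $w_i=2L\rho$ along it, and its length is at least $L\rho=2t$. In both cases $(x,0)\in A_j$.
\end{proof}

\end{document}
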